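# On the Complexity of T-Count Minimization in the Counting Hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** The T-count of a Clifford+T circuit is the least number of T gates in an equivalent circuit on the same qubits. It is a standard cost measure in fault-tolerant quantum computation. Deciding whether it is at most a given number is known to be NP-hard and to lie in $\mathrm{NP}^{\mathrm{NQP}}=\mathrm{NP}^{\mathrm{PP}}$. We close this gap by showing that the problem is $\mathrm{NP}^{\mathrm{PP}}$-complete under deterministic many-one reductions. In particular, computing the T-count is #P-hard. The proof carries the blow-up gadgets of Grüne and Wulf from robust optimization to quantum circuits. Our gadget forces every nearly optimal circuit to pass through all intermediate states of a prescribed reversible computation. This computation costs four T gates per Toffoli gate, and each further T gate gives access to at most two parities of its history.

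## 1 Introduction

In many schemes for fault-tolerant quantum computation, Clifford gates are cheap while T gates are expensive. Quantum compilers therefore try to replace a given circuit by an equivalent one with fewer T gates. The best possible outcome for a circuit computing the unitary $U$ is its *T-count* [8],
$$
\mathcal T(U)=\min\{t : U=C_tTC_{t-1}T\cdots TC_0 \text{ with Clifford unitaries } C_0,\dots,C_t\}.
$$
Here $T$ acts on the first qubit, and global phases are ignored. The problem T-COUNT asks whether $\mathcal T(U)\le K$, given a circuit for $U$ and a number $K$.

**The study of $\mathrm{NP}^{\mathrm{PP}}$-complete problems.** Optimizing a circuit involves two difficulties: one has to find a better circuit, and one has to check that it is equivalent. For quantum circuits the check is a counting problem. This leads to the class $\mathrm{NP}^{\mathrm{PP}}$, which contains the whole polynomial hierarchy [17]. Van de Wetering and Amy [20] proved that T-COUNT is NP-hard and lies in $\mathrm{NP}^{\mathrm{NQP}}$, which equals $\mathrm{NP}^{\mathrm{PP}}$ by [7, 18]. To our knowledge, its exact complexity has remained open. A completeness proof has to use both difficulties at once. It must make the optimal circuit encode a witness, although that circuit need not resemble the input.

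Grüne and Wulf [9] meet a similar obstacle in recoverable robust optimization, where a player must be kept from revising an earlier decision. They attach a *blow-up gadget* to each variable that has to stay fixed. The gadget is larger than all the freedom in the rest of the instance, so no solution within the budget can alter the variable. We apply this idea to the wires of a reversible circuit.

**Our results.** We determine the complexity of T-COUNT.

**Theorem 1.** *T-COUNT is $\mathrm{NP}^{\mathrm{PP}}$-complete under polynomial-time many-one reductions.*

The same holds if the optimized circuit may borrow any number of ancilla qubits in an unknown state. Our proof does not cover ancillas initialized to $|0\rangle$ or intermediate measurements.

The main tool is Theorem 6. It embeds an arbitrary reversible computation into a unitary at a known price in T gates. What remains to be minimized is the cost of a quantum task that may consult this computation for free. We show that this cost is hard to estimate even roughly.

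### 1.1 Related Work

The closest results are those of van de Wetering and Amy [20] and of Kjelstrøm, Pavlogiannis and van de Pol [13]. The latter prove co-NQP-hardness for several cost measures, including the number of non-Clifford gates, when equivalence is required on a specified subspace. Earlier, Tanaka [16] showed that testing whether a circuit differs from the identity is NQP-complete. Both NP and co-NQP are contained in PP.

Amy and Mosca [1] relate the T-count of CNOT+T circuits to decoding Reed–Muller codes. For Boolean formulas, minimization is $\Sigma_2^p$-complete by Buchfuhrer and Umans [6] under Turing reductions and by Jaakkola [11] under many-one reductions.

We use several known techniques. The normal form by Pauli rotations and the analysis of denominators are taken from Gosset, Kliuchnikov, Mosca and Russo [8]. Counting the Paulis that a circuit maps to Paulis is the method of stabilizer nullity [5, 12]. Ilango, Loff and Oliveira [10] fix the cost of a Boolean computation by turning its intermediate values into outputs, and our gadget serves the same purpose. Our use of polynomials to enlarge a gap is in the spirit of Umans' use of dispersers [19].

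## 2 Preliminaries

A language is in $\mathrm{NP}^{\mathrm{PP}}$ if a nondeterministic polynomial-time machine with a PP oracle, or equivalently a #P oracle, accepts it. The problem E-MAJSAT is complete for this class [14]. It asks, given a Boolean formula $\psi_0(x,y)$, whether some $x$ makes $\psi_0(x,y)$ true for more than half of all $y\in\{0,1\}^n$. We reduce from a variant.

> BALANCE
> **Instance:** A Boolean circuit $\psi(x,y)$.
> **Question:** Is there an $x$ such that $\operatorname{bias}(x):=2^{-|y|}\sum_y(-1)^{\psi(x,y)}$ is zero?

BALANCE is $\mathrm{NP}^{\mathrm{PP}}$-hard by the usual trick of guessing the count [18]. Extend $x$ by an integer $j$, and extend $y$ by one bit. If $2^{n-1}<j\le 2^n$, let $\psi$ equal $\psi_0(x,y)$ when the new bit is 0 and the predicate $y\ge j$ when it is 1. For all other $j$, let $\psi=0$. The bias vanishes exactly when $j$ is in the stated range and equals the number of $y$ satisfying $\psi_0(x,y)$.

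## 3 Framework

A *Pauli* is an operator $\pm P_1\otimes\dots\otimes P_n$ with factors in $\{I,X,Y,Z\}$. Up to phases, the Paulis form a vector space over $\mathbb F_2$. Spans, sums and independence refer to this space. For a subspace $V$, we write $V^\perp$ for the Paulis that commute with all of $V$. The *terms* of an operator are the Paulis, taken up to sign, that have a nonzero coefficient in its Pauli expansion. A Pauli commutes with an operator if and only if it commutes with all its terms.

A *Clifford* is a unitary that conjugates Paulis to Paulis. We use the standard fact that two independent lists of Paulis with the same commutation relations are conjugate under a Clifford.

For a Hermitian involution $E$, the *rotation with axis $E$* is $R(E)=\exp(-\mathrm i\pi E/8)$. We have $R(E)^4=-\mathrm iE$, and $R(E)^2$ is a Clifford if $E$ is a Pauli. If $A$ anticommutes with $E$, then
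$$
R(E)AR(E)^\dagger=R(E)^2A=(A-\mathrm iEA)/\sqrt2. \tag{1}
$$
The T gate is $R(Z)$ up to a phase. Moving all Cliffords to the end shows that $\mathcal T(U)$ is the least length $t$ of a *normal form*
$$
U=C\,R(P_t)\cdots R(P_1)
$$
with a Clifford $C$ and Paulis $P_i$ [8]. We call the indices $1,\dots,t$ its *steps*.

**Lemma 2.** *Let $Q_0,P_1,\dots,P_t$ be Paulis and $Q_i=R(P_i)Q_{i-1}R(P_i)^\dagger$. Call step $i$ and its axis* active *if $P_i$ does not commute with $Q_{i-1}$. Let $V_i$ be the span of the active axes among the first $i$.*

*(a) Every term of $Q_i$ lies in $Q_0+V_i$.*

*(b) Suppose that step $i$ is active and $P_i\notin V_{i-1}$. Then the terms of $Q_i$ are the terms of $Q_{i-1}$ together with $\mathrm iP_iA$ for each term $A$ of $Q_{i-1}$ that anticommutes with $P_i$. In particular, $Q_i$ has two anticommuting terms.*

*Proof.* An inactive step changes nothing, so (a) follows from (1). In (b), the new terms lie outside $Q_0+V_{i-1}$, so nothing cancels. ∎

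For Hermitian involutions $A,A'$, let $\operatorname{com}(A,A')=(AA')^2$ be their group commutator.

**Lemma 3.** *Let $E_1,\dots,E_\ell$ be Hermitian involutions, and let $W=R(E_\ell)\cdots R(E_1)$. Let $A$ and $A'$ be Paulis that anticommute with $E_1$ and $E_\ell$, respectively. Put $J=\operatorname{com}(A,W^\dagger A'W)$.*

*(a) If $\ell=1$, then $J=\pm\mathrm iE_1$.*

*(b) If $\ell\ge2$, the $E_k$ are Paulis, and consecutive ones anticommute, then $J\ne\pm I$ and $J^2\neq-I$.*

*Proof.* (a) We have $W^\dagger A'W=R(E_1)^{-2}A'$, and $A'A$ commutes with $E_1$. Hence $J=AR(E_1)^{-4}A'AA'=\pm R(E_1)^4$.

(b) Put $Q_{\ell+1}=A'$ and $Q_k=R(E_k)^\dagger Q_{k+1}R(E_k)$. We claim that for $k\le\ell$ the Pauli coefficients of $\sqrt2^{\,\ell-k+1}Q_k$ lie in $\mathbb Z[\sqrt2]$, that exactly two of them are not divisible by $\sqrt2$, and that these two *leading* terms differ by $E_k$.

For $k=\ell$ this follows from (1). In passing from $k+1$ to $k$, a term commuting with $E_k$ is multiplied by $\sqrt2$. Any other term $D$ becomes $D+\mathrm iE_kD$. Since $E_k$ anticommutes with $E_{k+1}$, exactly one leading term is of the second kind. This proves the claim.

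The normalized trace $\tau$ of $J=AQ_1AQ_1$ is the sum of the squared coefficients of $Q_1$, with a minus sign for the terms that anticommute with $A$. Let $x_D$ be the coefficient of $D$ in $\sqrt2^{\,\ell-1}Q_2$. A Pauli $D$ commuting with $E_1$ contributes $\pm x_D^2$ to $2^{\ell-1}\tau$. The other Paulis form pairs $D,D'=\mathrm iE_1D$. The last conjugation rotates the coefficients of each pair by $\pi/4$, and exactly one member of the pair commutes with $A$. So the pair contributes $\pm2x_Dx_{D'}$.

Exactly one leading term of $Q_2$ commutes with $E_1$. Therefore $2^{\ell-1}\tau\equiv1\pmod{\sqrt2}$, which gives $\tau\notin\{0,\pm1\}$. This excludes $J=\pm I$. If $J^2=-I$, then $AJA=J^{-1}=-J$ would give $\tau=0$. ∎

## 4 T-Count Problems

**Definition 4 (T-COUNT).** The input is a circuit over $\{H,S,\mathrm{CNOT},T,T^\dagger\}$ computing a unitary $U$, together with a number $K$. The question is whether $\mathcal T(U)\le K$.

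**Example.** The Toffoli gate with controls $a,b$ and target $c$ can be implemented with seven T gates. Four suffice if we accept a phase that depends on the controls [15]:
$$
(-\mathrm iX_c)^{ab}=R(X_c)\,R(-Z_aX_c)\,R(-Z_bX_c)\,R(Z_aZ_bX_c). \tag{2}
$$

### 4.1 Containment in $\mathrm{NP}^{\mathrm{PP}}$

The upper bound is due to [20], and we include a short argument. If the input has at most $K$ gates $T$ or $T^\dagger$, accept. Otherwise guess a normal form $U'$ of length at most $K$, written as a circuit of polynomial size. On $n$ qubits, $U$ and $U'$ agree up to a phase if and only if $|\operatorname{tr}(U^\dagger U')|=2^n$. Up to a known power of $\sqrt2$, this trace is $\sum_{j=0}^7N_je^{\mathrm i\pi j/4}$, where $N_j$ counts the closed computation paths with phase $e^{\mathrm i\pi j/4}$. A #P oracle provides the $N_j$.

### 4.2 Guided T-Count Problems

We next introduce an intermediate problem. Fix a *control register* with basis states $\xi\in\mathbb F_2^n$. A unitary $W$ is *fibred over* a permutation $f$ of $\mathbb F_2^n$ if
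$$
W=\sum_\xi|f(\xi)\rangle\langle\xi|\otimes W(\xi),
$$
where the blocks $W(\xi)$ act on all other qubits. A *task* is a unitary on the control register and a *work register* that is fibred over the identity.

A *tour* $\Gamma$ is a sequence of NOT, CNOT and Toffoli gates on the control register that has even length $M\ge2$ and reads the same backwards. We write $m$ for its number of Toffoli gates and $\Gamma_j(\xi)$ for the state after $j$ gates. Note that $\Gamma_M(\xi)=\xi$. The *history* of $\xi$ is the binary vector
$$
\operatorname{hist}(\xi)=(\Gamma_0(\xi),\dots,\Gamma_M(\xi)).
$$

**Definition 5 (Guided circuit, detector).** Let $\Gamma$ be a tour and $B$ a task.

- A *guided circuit* consists of Clifford+T circuits for tasks $D_0,\dots,D_M$ such that $B(\xi)=D_M(\Gamma_M(\xi))\cdots D_0(\Gamma_0(\xi))$ for all $\xi$. Its *cost* is the total number of gates $T$ and $T^\dagger$.
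- A *detector* is a set of $\mathbb F_2$-linear forms with the following property. Whenever $B(\xi')=I$ and $B(\xi)$ is not a multiple of a Pauli, some form distinguishes $\operatorname{hist}(\xi)$ from $\operatorname{hist}(\xi')$.

Guided circuits will give upper bounds on the T-count. The absence of small detectors will give lower bounds.

## 5 A Blow-Up Gadget for Clifford+T Circuits

Let $O_{j,e}$ be the diagonal operator on the control register with entries $(-1)^{\Gamma_j(\xi)_e}$. It describes wire $e$ after $j$ gates of the tour. We want every cheap circuit to turn $O_{j,1},\dots,O_{j,n}$ into Paulis simultaneously, for one $j$ after the other.

To achieve this, we attach to $O_{j,e}$ a sequence of rotations whose axes multiply to $\pm O_{j,e}$. We will see that a circuit with $r$ spare gates must perform all but $7r$ of the gadget's rotations literally. As in [9], we then choose the blow-up factor so large that the remaining freedom cannot spoil every copy.

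**The gadget.** Given a tour $\Gamma$ and a budget $\kappa\ge1$, put
$$
r=4m+\kappa,\qquad g=8r,\qquad \beta=15r+1 .
$$
For $j=1,\dots,M-1$ in this order, write down $\beta$ *repetitions* of the list $O_{j,1},\dots,O_{j,n}$. This gives $h=\beta n(M-1)$ entries. Each entry receives a *body* of $g$ consecutive positions. One further position is placed before the first body, between any two consecutive bodies, and after the last body.

There are $L=h(g+1)+1$ positions in total. The first and last position of each body are *end positions*. The other $L-2h$ positions are *inner*. Both neighbours of an end position are inner.

The *gadget register* has one clock qubit and $L-h$ tag qubits, one for each position that is not the last of a body. The axis $E_k$ acts on the clock by $X$ if $k$ is even and by $Z$ if $k$ is odd. In addition:

- If position $k$ has a tag qubit, then $E_k$ acts on it by $Z$.
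- If $k$ is the last position of a body with entry $O$, then $E_k$ acts by $Z$ on all $g-1$ tag qubits of this body and by $O$ on the control register.

Put $G_k=R(E_k)\cdots R(E_1)$ and $G=G_L$.

*Remark.* Consecutive axes anticommute. Since $4\mid g$, the axes of a body with entry $O$ multiply to $\pm O$. All axes commute with all tasks and all $O_{j,e}$. For fixed $\xi$, the axes are Paulis on the gadget register, and any set of them that contains no entire body is independent.

**Theorem 6.** *Let $\Gamma$ be a tour, $B$ a task, $\kappa\ge1$, and $U=BG$.*

*(a) From a guided circuit of cost $k$, one can construct a circuit for $U$ with $L+4m+k$ T gates, in time polynomial in $\kappa$ and the input size.*

*(b) If $\mathcal T(U)\le L+4m+\kappa$, then there is a detector with at most $2\kappa$ forms.*

*Proof of (a).* Run the tour. Use (2) for the Toffoli gates in its first half and the inverse of (2) in its second half. Mirrored gates see the same control values, so the phases cancel. After $j$ gates, apply $D_j$ and the part of the gadget that belongs to $j$, with $Z_e$ in place of $O_{j,e}$. A position between two such parts may be assigned to either. Each gadget rotation now has a Pauli axis and costs one T gate. ∎

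Part (b) is proved in Section 6. It rests on the following blow-up property.

**Lemma 7.** *If $\mathcal T(BG)\le L+r$, then there is a normal form*
$$
BG'=C\,R(P'_{t'})\cdots R(P'_1)
$$
*with the following properties.*

1. *$G'$ is the ordered product of $\mu\le7r$ of the rotations $R(E_k)$, and $t'\le r+\mu$.*
2. *There are $0\le s_1\le\dots\le s_{M-1}\le t'$ such that $R(P'_{s_j})\cdots R(P'_1)$ conjugates each of $O_{j,1},\dots,O_{j,n}$ to a Pauli.*

*Proof.* Take a normal form $BG=C\,R(P_t)\cdots R(P_1)$ with $t\le L+r$. Put
$$
U_i=R(P_i)\cdots R(P_1),\qquad \hat P_i=U_i^\dagger P_iU_i,\qquad \hat E_k=G_k^\dagger E_kG_k .
$$
Call an operator $A$ *visible at time $i$* if $U_iAU_i^\dagger$ is a Pauli. For example, $\hat P_i$ is visible at times $i-1$ and $i$. We use two facts.

- **(V1)** If $A$ and $A'$ are visible at the same time, then $\operatorname{com}(A,A')=\pm I$.
- **(V2)** If $A$ is visible at time $i-1$ but not $i$, and $A'$ is visible at time $i$ but not $i-1$, then $\operatorname{com}(A,A')=\pm\mathrm i\hat P_i$.

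The first is clear. In the second, both Paulis must anticommute with $P_i$, so Lemma 3(a) applies.

**Commutators in the gadget.** For $\nu\in\mathbb F_2^{L-h}$, let $X^\nu$ flip the corresponding tag qubits, and let $\hat X^\nu=G^\dagger X^\nu G$. Then $X^\nu$ is visible at time $0$ and $\hat X^\nu$ is visible at time $t$.

For $\nu\neq0$, the set of positions $k$ at which $E_k$ anticommutes with $X^\nu$ is nonempty. Denote its minimum by $\operatorname{first}(\nu)$ and its maximum by $\operatorname{last}(\nu)$. This set meets each body in an even number of positions. Hence $\operatorname{first}(\nu)$ is never the last position of a body, and $\operatorname{last}(\nu)$ is never the first.

Let $k=\operatorname{first}(\nu)$, $l=\operatorname{last}(\nu')$ and $J=\operatorname{com}(X^\nu,\hat X^{\nu'})$. Then
$$
\begin{cases}
J=I & \text{if } l<k,\\
J=\pm\mathrm i\hat E_k & \text{if } l=k,\\
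J\ne\pm I\text{ and }J^2\ne-I & \text{if } l>k.
\end{cases} \tag{3}
$$
Indeed, $X^\nu$ commutes with $E_1,\dots,E_{k-1}$, and $\hat X^{\nu'}=G_l^\dagger X^{\nu'}G_l$. This gives the first case. For the other two, conjugate by $G_{k-1}$ and apply Lemma 3 to $E_k,\dots,E_l$. In the third case we first restrict to a fixed $\xi$.

**Matching the inner positions.** Define the subspaces
$$
\mathcal A_i=\{\nu: X^\nu\text{ is visible at all times }0,\dots,i\},\qquad
\mathcal B_i=\{\nu:\hat X^\nu\text{ is visible at all times }i,\dots,t\}.
$$
In each step, $\mathcal A_i$ loses at most one dimension and $\mathcal B_i$ gains at most one. Both $\mathcal A_0$ and $\mathcal B_t$ are the whole space. By (V1) and (3) with $\nu'=\nu$, we have $\mathcal A_i\cap\mathcal B_i=0$, so $\mathcal A_t=\mathcal B_0=0$. Thus $\mathcal A_i$ shrinks in $L-h$ steps and $\mathcal B_i$ grows in $L-h$ steps. At least $2(L-h)-t\ge L-2h-r$ steps do both.

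For such a step $i$, choose $\nu_i\in\mathcal A_{i-1}\setminus\mathcal A_i$ and $\nu_i'\in\mathcal B_i\setminus\mathcal B_{i-1}$. By (V2) and (3),
$$
\operatorname{first}(\nu_i)=\operatorname{last}(\nu_i')=:k(i)\qquad\text{and}\qquad \hat P_i=\pm\hat E_{k(i)}.
$$
The position $k(i)$ is inner, and we *match* it with step $i$. If $i<i'$ are two such steps, then $X^{\nu_{i'}}$ and $\hat X^{\nu'_i}$ are both visible at time $i$. So (V1) and (3) give $k(i)<k(i')$. The matching therefore preserves order, and it misses $d\le r$ inner positions.

**Matching the end positions.** At least $2h-2d$ end positions $k$ have both neighbours matched, say to steps $i<i'$. Then $\hat E_{k-1}$ is visible at time $i$ and $\hat E_{k+1}$ is visible at time $i'-1$. Conjugating by $G_{k-1}$ and applying Lemma 3(a) gives
$$
\operatorname{com}(\hat E_{k-1},\hat E_{k+1})=\pm\mathrm i\hat E_k .
$$
By (V1), the gap between steps $i$ and $i'$ contains at least one step. If it contains exactly one, then (V1) and (V2) give $\hat P_{i+1}=\pm\hat E_k$, and we match this step with $k$.

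These gaps are disjoint. Together they contain at most $t-(L-2h-d)\le2h+r+d$ steps. So the number of gaps with exactly one step is at least
$$
2(2h-2d)-(2h+r+d)=2h-r-5d .
$$
In total, $\mu\le r+6d\le7r$ positions and $t'=t-L+\mu\le r+\mu$ steps remain unmatched.

**Deleting the matched pairs.** We may assume that $\hat P_i=\hat E_k$ for every matched pair $(i,k)$. Otherwise write $R(P_i)=R(P_i)^2R(-P_i)$ and move the Clifford $R(P_i)^2$ to the end. This flips the sign of $\hat P_i$ and changes no other $\hat P_{i'}$.

Traverse the steps and the positions in order, treating matched pairs simultaneously, and track the operator $N=U_iG_k^\dagger$.

- A matched pair leaves $N$ unchanged, because $U_i=U_{i-1}R(\hat P_i)$ and $G_k=G_{k-1}R(\hat E_k)$. Moreover, $NE_kN^\dagger=P_i$.
- An unmatched step multiplies $N$ by $R(P_i)$ on the left.
- An unmatched position multiplies $N$ by $R(E_k)^\dagger$ on the right.

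Let $P'_1,\dots,P'_{t'}$ be the axes of the unmatched steps, and let $G'$ be the product of the unmatched gadget rotations. At the end we have $CN=B$. This is the claimed normal form, and property 1 holds.

Each unmatched position lies in at most one repetition. Each unmatched step interrupts at most one fully matched repetition. Since $\beta>7r+8r$, every $j$ has a repetition that is matched to consecutive steps. Along it, $N$ is constant and conjugates every axis to a Pauli. Multiplying the axes of each body shows that all $NO_{j,e}N^\dagger$ are Paulis. The gadget rotations in $N$ commute with $O_{j,e}$. So property 2 holds with $s_j$ equal to the number of unmatched steps before this repetition. ∎

## 6 The Issue of Sharing: Charging the Toffoli Gates

Lemma 7 forces a cheap circuit to follow the tour. However, one T gate might serve a Toffoli gate, the gadget and the task at once. We need to limit such sharing. Let $\mathcal Z$ be the span of the Paulis $Z_e$ on the control register.

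**Lemma 8.** *Let $W=C\,R(P_t)\cdots R(P_1)$ be fibred over a Toffoli gate with controls $a,b$ and target $c$. Let $V$ be the span of the axes. Then one of the following holds.*

*(i) $Z_a,Z_b\in V\cap\mathcal Z^\perp$ and $\dim(V\cap\mathcal Z^\perp)\le t-3$.*

*(ii) $W=W''\,(-\mathrm iX_c)^{\chi(a,b)}\,W'$ for an integer-valued function $\chi$. Here $W'$ is fibred over the identity, $W''$ is fibred over some permutation, and the two have normal forms of total length $t-4$.*

*Proof.* Put $F=C^\dagger W$ and $Z_e'=C^\dagger Z_eC$. Then $FZ_eF^\dagger=Z_e'$ for $e\ne c$, and
$$
Q:=FZ_cF^\dagger=\tfrac12Z_c'\,(I+Z_a'+Z_b'-Z_a'Z_b').
$$
By Lemma 2(a), we have $Z'_a,Z'_b\in V$, $Z_a'\in Z_a+V$ and $Z_b'\in Z_b+V$. Hence $Z_a,Z_b\in V$.

Apply Lemma 2 with $Q_0=Z_c$, and let $Y_1,\dots,Y_d$ be the active axes. The four terms of $Q$ commute, so Lemma 2(b) shows that $Y_d$ lies in the span of $Y_1,\dots,Y_{d-1}$. Thus $\dim V\le t-1$. Also, $Y_1$ anticommutes with $Z_c$, so $V\cap\mathcal Z^\perp\ne V$.

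Suppose that (i) fails. Then $\dim V=t-1$, and the commutation pairing between $V$ and $\mathcal Z$ has rank one. So $\mathcal Z\cap V^\perp$ is a hyperplane of $\mathcal Z$. Its elements are mapped to Paulis by $W$, hence they do not involve $Z_c$. It follows that every axis commutes with $Z_e$, and that $Z_e'=Z_e$, for all $e\ne c$.

The axes satisfy only one linear relation, so $Y_1,\dots,Y_{d-1}$ are independent. Let $Q^-$ be the operator just before the last active step. By Lemma 2(b), the affine span of its terms is a coset of $\langle Y_1,\dots,Y_{d-1}\rangle$.

On the other hand, $Y_d$ commutes with $Z_a$ and $Z_b$ but not with $Q$. So it anticommutes with all four terms of $Q$. Hence the terms of $Q^-=R(Y_d)^\dagger QR(Y_d)$ form a full coset of the three-dimensional space $\langle Z_a,Z_b,Y_d\rangle$. Comparing the two descriptions gives $d=4$ and $\langle Y_1,Y_2,Y_3\rangle=\langle Z_a,Z_b,Y_4\rangle$. An axis in $\langle Z_a,Z_b\rangle$ is never active. Therefore all four active axes lie in $Y_1+\langle Z_a,Z_b\rangle$.

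An inactive axis before $Y_1$ commutes with $Z_c$. An inactive axis between $Y_1$ and $Y_4$ commutes with the terms $Z_c$ and $\mathrm iY_1Z_c$, which persist by Lemma 2(b). It therefore commutes with all active axes and can be moved before them. We obtain
$$
W=W_2\,\exp\!\big(-\mathrm i\pi\,\varphi(a,b)\,Y_1/8\big)\,W_1 .
$$
Here $W_1$ commutes with $\mathcal Z$, the factors $W_1$ and $W_2$ contain $t-4$ rotations together, and $\varphi(a,b)$ is a sum of four signs.

For fixed values of $a$ and $b$, the middle factor conjugates $Z_c$ to $(-1)^{ab}Z_c'$. This result commutes with $Z_c$ if $\varphi(a,b)\equiv0\pmod 4$ and anticommutes with it if $\varphi(a,b)\equiv2\pmod4$. Since $Z_c'$ is a fixed Pauli, $\varphi$ is constant modulo 4. The middle factor thus equals $C_1(-\mathrm iY_1)^{\chi(a,b)}$, with a Clifford $C_1$ and $\chi=(\varphi-\varphi(0,0))/4$.

Finally, choose a Clifford $C_2$ that fixes every $Z_e$ and conjugates $Y_1$ to $X_c$. Then (ii) holds with $W'=C_2W_1$ and $W''=W_2C_1C_2^\dagger$. ∎

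The next lemma compares two blocks of a fibred unitary.

**Lemma 9.** *Let $W=C\,R(P_t)\cdots R(P_1)$ be fibred over a permutation $f$, and let $V$ be the span of the axes. There is a linear map $\Lambda$ from pairs $(\delta,p)$ to Paulis outside the control register, where $\delta\in\mathbb F_2^n$ and $p$ is such a Pauli, with the following property. If $X^\delta\otimes p$ commutes with $V\cap\mathcal Z^\perp$, then*
$$
W(\xi+\delta)\,p\,W(\xi)^\dagger\ \propto\ \Lambda(\delta,p)\qquad\text{for all }\xi .
$$

*Proof.* We have $(V\cap\mathcal Z^\perp)^\perp=V^\perp+\mathcal Z$. So we can choose $\alpha$, linearly in $(\delta,p)$, such that $X^\delta Z^\alpha\otimes p\in V^\perp$. Then $W$ conjugates this operator as $C$ does, namely to a multiple of some $X^{\delta'}Z^{\alpha'}\otimes p'$. Its block in row $f(\xi+\delta)$ and column $f(\xi)$ is $\pm W(\xi+\delta)pW(\xi)^\dagger$. This block is therefore a multiple of $p'$. Put $\Lambda(\delta,p)=p'$ and extend linearly to all pairs. ∎

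*Proof of Theorem 6(b).* Take the normal form from Lemma 7. It has length $t'\le4m+\kappa+\mu$.

**Factorization.** At time $s_j$, the images of $O_{j,1},\dots,O_{j,n}$ are independent commuting Paulis. Some Clifford maps them to $Z_1,\dots,Z_n$. Composed with this Clifford, the first $s_j$ rotations form a unitary fibred over $\Gamma_j$. Taking quotients of consecutive such unitaries, we get
$$
BG'=W_M\cdots W_1 .
$$
Each $W_j$ is fibred over the $j$-th gate of the tour and has a normal form of length $t_j$, where $\sum_j t_j=t'$.

Apply Lemma 8 to each of the $m$ Toffoli factors. Let $\lambda$ be the number that satisfy (i). Split each of the others into three factors as in (ii).

**A linear system.** Let $\xi,\xi'$ be two inputs, and put $\Delta=\operatorname{hist}(\xi)+\operatorname{hist}(\xi')$. At the entrance of each factor, the difference $\delta$ of the two control states is a linear function of $\Delta$. Only the factors $W''$ need an argument. Modulo 2, the function $\chi$ is a linear combination of $1,a,b,ab$. Furthermore, $ab$ is the sum of the values of wire $c$ before and after the Toffoli gate.

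Start with a Pauli $p_0$ on the work and gadget registers. Pass it through the factors using the maps $\Lambda$ of Lemma 9. The factors $(-\mathrm iX_c)^\chi$ have scalar blocks and leave it unchanged. Each intermediate Pauli is a linear function of $(\Delta,p_0)$. So the hypotheses of Lemma 9 form a homogeneous linear system in $(\Delta,p_0)$ whose coefficients do not depend on $\xi$ or $\xi'$. If the system is satisfied, then
$$
\big(B(\xi')\otimes G'(\xi')\big)\;p_0\;\big(B(\xi)\otimes G'(\xi)\big)^\dagger\quad\text{is a multiple of a Pauli.} \tag{4}
$$

We count the equations.

- A NOT or CNOT factor contributes at most $t_j$.
- A split Toffoli factor contributes at most $t_j-4$.
- A Toffoli factor satisfying (i) contributes two equations, for $Z_a$ and $Z_b$, that involve only $\Delta$. It contributes at most $t_j-5$ others.

Set aside the $2\lambda$ equations for $Z_a$ and $Z_b$. The remaining system has at most $t'-4m-\lambda\le\mu+\kappa-\lambda$ equations.

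**The rank of the system.** Take $\xi'=\xi$, so that $\Delta=0$. By (4), for every solution $p_0$, the unitary $G'(\xi)$ conjugates the gadget part of $p_0$ to a Pauli. The $\mu$ axes of $G'(\xi)$ are independent, because $\mu\le7r<g$. By Lemma 2(b), the gadget part of $p_0$ must commute with all of them.

Hence the coefficient matrix of $p_0$ has rank at least $\mu$. This implies $\lambda\le\kappa$. It also implies that solvability for $p_0$ is equivalent to at most $\kappa-\lambda$ linear equations in $\Delta$. Together with the equations set aside, we obtain at most $\kappa+\lambda\le2\kappa$ linear forms.

If these forms vanish on $\Delta$, then (4) holds for some $p_0$. On the work register, this says that $B(\xi')\,p\,B(\xi)^\dagger$ is a multiple of a Pauli for some Pauli $p$. If $B(\xi')=I$, then $B(\xi)$ is a multiple of a Pauli. So the forms are a detector. ∎

## 7 Hardness of T-Count Minimization

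It remains to find a tour and a task that have a cheap guided circuit for yes-instances of BALANCE and no small detector for no-instances.

The rough idea is as follows. The task has to test whether a polynomial $v$, computed by the tour, is zero. The test matters only if a given list, which contains all relevant roots of $v$, includes no $x$ of bias zero. A witness $x$ therefore allows us to evaluate $v$ at the single point $x$. Without a witness, one needs as many parities as $v$ has bits.

We use a standard device, in the style of Ben-Or and Cleve [3]. The value of a formula of depth $d$ over $\{\wedge,\oplus,1\}$ can be added to a target bit with $O(4^d)$ NOT, CNOT and Toffoli gates. This uses $2d$ helper bits, which may have any initial value and are restored. For a sum, recurse twice. For a product $f_1f_2$, recursively add $f_1,f_2,f_1,f_2$ to the helper bits $h_1,h_2,h_1,h_2$, respectively. Before each of these four operations, add $h_1h_2$ to the target. The four products sum to $f_1f_2$.

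*Proof of Theorem 1.* Containment was shown in Section 4.1. Let $\psi$ be an instance of BALANCE, and let $s$ be its size including the inputs.

**Description of the instance.** Let $q\ge s$ be a number of the form $2\cdot3^j$, to be fixed below. Represent $\mathbb F_{2^q}$ by the irreducible polynomial $X^q+X^{q/2}+1$. Regard the possible strings $x$ as field elements by padding them with zeros. Put $N=q^2$, and identify $u\in\mathbb F_2^N$ with a polynomial of degree less than $q$ over $\mathbb F_{2^q}$. For fixed $x$, the map $u\mapsto u(x)\in\mathbb F_2^q$ is $\mathbb F_2$-linear.

Let $\sigma=(x_1,\dots,x_q)$ be a list of strings. Call $(u,\sigma)$ *valid* if $u\ne0$ and every string $x$ with $u(x)=0$ occurs in $\sigma$. Every nonzero $u$ has a valid list. Validity is decidable in deterministic polynomial time by factoring $u$ [4]. The Cook–Levin construction therefore yields a CNF formula $\phi(u,\sigma,\omega)$ that is satisfiable by some $\omega$ exactly when $(u,\sigma)$ is valid.

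*The tour.* The control register holds $u,\sigma,\omega$, three vectors $z,z',w\in\mathbb F_2^N$, a bit $\eta$, and helper bits. Define
$$
v(\xi)=\phi(u,\sigma,\omega)\cdot\langle z,z'\rangle\cdot u\ \in\mathbb F_2^N .
$$
A *pass* performs the following four operations for each pair $(l,i)\in\{1,\dots,N\}^2$:
$$
w_l\leftarrow w_l+z_i\eta,\qquad \eta\leftarrow\eta+\phi\,u_lz_i',\qquad w_l\leftarrow w_l+z_i\eta,\qquad \eta\leftarrow\eta+\phi\,u_lz_i' .
$$
The first and third are Toffoli gates. The second and fourth evaluate formulas of logarithmic depth and do not involve $z$ or $w$. A pass adds $v(\xi)$ to $w$ and restores everything else, and so does its reverse. The tour $\Gamma$ consists of a pass, its reverse, a pass, and its reverse.

*The task.* There is a Clifford+T circuit of size $O(s)$, controlled by $x$, whose amplitude from $|0\rangle$ to $|0\rangle$ is $\operatorname{bias}(x)$. It applies Hadamard gates to $y$, computes $\psi(x,y)$, applies the phase $(-1)^{\psi(x,y)}$, uncomputes, and applies the Hadamard gates again.

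Let $\Psi_\sigma$ be the tensor product of these circuits for $x_1,\dots,x_q$ and of one Hadamard gate on a further qubit. Then
$$
\theta_\sigma:=\langle0|\Psi_\sigma|0\rangle=2^{-1/2}\prod_{i=1}^q\operatorname{bias}(x_i).
$$
The work register consists of the $O(qs)$ qubits of $\Psi_\sigma$, an *accumulator* of $q$ qubits, and one spare qubit. Let $\rho=I-2|0\rangle\langle0|$ act on all of these except the spare qubit. Using the spare qubit, $\rho$ can be implemented with $O(qs)$ Toffoli gates and Cliffords [2].

For $\gamma\in\mathbb F_2^q$, let $X^\gamma$ act on the accumulator, and put
$$
B_{\sigma,\gamma}=\big(\Psi_\sigma\rho\Psi_\sigma^\dagger\cdot X^\gamma\rho X^\gamma\big)^2 .
$$
This is the commutator of the reflections along $\Psi_\sigma|0\rangle$ and $X^\gamma|0\rangle$. If $\gamma\ne0$ or $\theta_\sigma=0$, the two vectors are orthogonal and $B_{\sigma,\gamma}=I$.

Otherwise the vectors are neither orthogonal nor parallel, so $B_{\sigma,0}\ne I$. It fixes a subspace of more than half the total dimension, and hence it is not a multiple of a Pauli. We define the task by
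$$
B(\xi)=\begin{cases}B_{\sigma,0}&\text{if }v(\xi)=0,\\ I&\text{otherwise.}\end{cases}
$$

*The parameters.* Apart from the four occurrences of $X^\gamma$, the circuit for $B_{\sigma,\gamma}$ has at most $c_0qs$ T gates, for an absolute integer constant $c_0\ge1$. Choose the least admissible $q>2c_0s$ and put $\kappa=c_0qs$. Then $2\kappa<N$. The instance of T-COUNT is $U=BG$ with threshold $K=L+4m+\kappa$.

**Correctness.** Suppose first that $\operatorname{bias}(x)=0$ for some $x$. We construct a guided circuit. Regard $w$ as a polynomial. Add $w(x)$ to the accumulator by CNOT gates before a pass, and again after it. The net effect is $X^\gamma$ with $\gamma=v(\xi)(x)$, and it uses no T gate. With one pass for each occurrence of $X^\gamma$, we obtain a guided circuit of cost at most $\kappa$ whose blocks are $B_{\sigma,\gamma}$.

We check that $B_{\sigma,\gamma}=B(\xi)$. If $v(\xi)=0$, then $\gamma=0$ and this holds by definition. If $v(\xi)\ne0$, then $v(\xi)=u$ and $(u,\sigma)$ is valid. Either $\gamma=u(x)\ne0$, or $x$ occurs in $\sigma$ and $\theta_\sigma=0$. In both cases $B_{\sigma,\gamma}=I=B(\xi)$. Theorem 6(a) gives $\mathcal T(U)\le K$.

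Now suppose that no $x$ has bias zero, so that $\theta_\sigma\ne0$ for all $\sigma$. Assume that $\mathcal T(U)\le K$. By Theorem 6(b), there is a detector $\Phi$ with fewer than $N$ forms.

Consider an input $\xi$ in which $z$, $w$, $\eta$ and the helper bits are zero, $\phi(u,\sigma,\omega)=1$, and $z'$ is the $i$-th unit vector. Let $\xi'$ agree with $\xi$ except that $z=\zeta$, where $\zeta_i=1$. Then $v(\xi)=0$ and $v(\xi')=u\ne0$. So $B(\xi')=I$, while $B(\xi)$ is not a multiple of a Pauli.

The two histories differ only on the wires $z$ and $w$. On $z$, the difference is $\zeta$ at all times. On $w_l$, it switches between $0$ and $u_l$ once per pass, at a moment that depends only on $l$, $i$ and the pass. Hence
$$
\operatorname{hist}(\xi)+\operatorname{hist}(\xi')=\Delta_0(\zeta)+\Delta_i(u)
$$
for fixed linear maps $\Delta_0,\Delta_1,\dots,\Delta_N$ on $\mathbb F_2^N$.

Since $\Phi$ has fewer than $N$ forms, there is a $\zeta\ne0$ with $\Phi(\Delta_0(\zeta))=0$. Choose $i$ with $\zeta_i=1$. Likewise, there is a $u\ne0$ with $\Phi(\Delta_i(u))=0$. Choose $\sigma$ and $\omega$ with $\phi(u,\sigma,\omega)=1$. Then $\Phi$ does not distinguish the histories of $\xi$ and $\xi'$, a contradiction. Therefore $\mathcal T(U)>K$.

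**Polynomial time.** We have $q=O(s)$, so $\phi$, $\Gamma$ and the gadget have polynomial size. We still need a circuit for $U$ that does not depend on a witness. The condition $v(\xi)\ne0$ is equivalent to $\phi\cdot\langle z,z'\rangle=1$, which is a formula of logarithmic depth. Replace each $X^\gamma$ in the circuit for $B_{\sigma,\gamma}$ by a circuit that adds this formula to the first qubit of the accumulator. The result computes $B$. Take it as $D_0$, let all other $D_j$ be empty, and apply Theorem 6(a). ∎

*Remark.* Theorem 1 also holds with borrowed ancillas, that is, for the question whether $\mathcal T(U\otimes I)\le K$ for some number of additional qubits. For hardness, add these qubits to the work register; the tasks $B$ and $B\otimes I$ have the same detectors. For containment, a Clifford on the ancillas moves the ancilla parts of $t$ axes onto at most $t$ qubits, so $K$ ancillas suffice.

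## 8 Conclusion

We have shown that minimizing the T-count is $\mathrm{NP}^{\mathrm{PP}}$-complete. In particular, it is hard for PP and for every level of the polynomial hierarchy, and computing the T-count is #P-hard under Turing reductions. The blow-up gadget turns the search for an optimal circuit into a question about parities of a prescribed computation. Theorem 6 holds for every tour and every task, so it may be useful for other lower bounds.

Several questions remain open. Our accounting depends on the exact price of a Toffoli gate, and we do not know how to obtain it in the presence of clean ancillas or measurements. Our gadget is specific to T gates, and it would be interesting to find analogues for the CNOT count, the total gate count and the T-depth. Finally, the gadget dominates the cost of our instances. The proof therefore does not show that approximating the T-count within a constant factor is $\mathrm{NP}^{\mathrm{PP}}$-hard.
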